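\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\begin{document}

\begin{center}{\Large Infinite spectra need three quantifier alternations:\\ a proof by monotonicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{center}
{\bf Abstract}
\end{center}

The spectrum of a first order sentence consists of those $\alpha>0$ for which its probability in $G(n,n^{-\alpha})$ tends neither to $0$ nor to $1$. Matushkin and Zhukovskii showed that three quantifier alternations are necessary and sufficient for a spectrum to be infinite. We give a short proof of both halves of this theorem. Between consecutive fractions with small numerators, the almost sure truth of an $\exists^*\forall^*\exists^*$ sentence turns out to be monotone in $\alpha$. Hence a sentence with $k$ quantifiers and at most two alternations has at most $k^2(k+1)$ points in its spectrum. For three alternations we give a prenex example with six quantifiers.

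\section{Earlier results on spectra}
\label{earlier}

We study first order sentences in the language of graphs, whose relations are adjacency $\sim$ and equality $=$. Negations are always pushed down to atomic formulas. The {\it number of quantifier alternations} $\ch(\phi)$ is the largest number of changes between $\exists$ and $\forall$ along a chain of nested quantifiers of $\phi$. The random graph $G(n,p)$ has vertex set $[n]=\{1,\ldots,n\}$, and its edges appear independently with probability $p$. An event holds {\it a.a.s.} if its probability tends to $1$ as $n\to\infty$. The {\it spectrum} $S(\phi)$ is the set of $\alpha>0$ for which $\Prob(G(n,n^{-\alpha})\models\phi)$ tends neither to $0$ nor to $1$.

In 1988, S.~Shelah and J.~Spencer~\cite{ShSp} showed that no spectrum contains an irrational number. A spectrum may nevertheless be infinite~\cite{Sp_inf}, although it stays away from $0$~\cite{Sp_game} and can accumulate at a point only from above~\cite[Section 8.4]{Strange}. In 2016, M.~Zhukovskii~\cite{Zh_inf} found an infinite spectrum at quantifier depth $5$. His sentence has three alternations. In 2017, A.~Matushkin and M.~Zhukovskii~\cite{MZ} (see also~\cite{Zh_alt}) proved that this number cannot be lowered.

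\begin{theorem}[\cite{MZ}]
The least value of $\ch(\phi)$ over all first order sentences $\phi$ with infinite $S(\phi)$ is $3$.
\label{three}
\end{theorem}

The paper~\cite{MZ} also has results on sentences of depth $4$, which we do not consider here. Yu.~Yarovikov and M.~Zhukovskii~\cite{YZ} later showed that all such sentences have finite spectra.

The proof of Theorem~\ref{three} in~\cite{MZ} compares two random graphs with the same exponent $\alpha$. One would like to copy a dense neighbourhood of the first block of quantified vertices from one graph to the other. But this neighbourhood may have density exactly $1/\alpha$, and then it need not occur in the other graph. Its size is not bounded uniformly in $\alpha$, so infinitely many exponents are affected. The way out taken in~\cite{MZ} is to classify neighbourhoods by a finite invariant, to replace each by a minimal representative of its class, and to check that the sentence does not notice the replacement.

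We compare random graphs with two {\it different} exponents $\beta<\alpha$ instead. A subgraph of bounded size in a typical $G(n,n^{-\alpha})$ a.a.s. occurs in the denser graph $G(n,n^{-\beta})$. So the neighbourhood can be copied as it is, and there is nothing to classify or replace. The resulting argument is Lemma~\ref{monotone} below. It also gives an explicit bound on $|S(\phi)|$.

Sections~\ref{extensions} and~\ref{logic} contain standard facts on random graphs and on prenex forms, which we prove for completeness. The only result taken without proof is Janson's inequality. Theorem~\ref{three} is proved in Section~\ref{spectra}.

\section{Subgraph and extension statements}
\label{extensions}

The notions and methods of this section are due to Shelah and Spencer~\cite{ShSp,Sp_count,Strange}. Lemmas~\ref{closure} and~\ref{generic} are versions of their finite closure and generic extension theorems. Throughout the section $\alpha>0$ is fixed (it may be rational), $p=n^{-\alpha}$ and $G=G(n,p)$.

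For a graph $F$ and sets $S\subseteq T\subseteq V(F)$, let $e_F(S)$ be the number of edges of the induced subgraph $F|_S$, and put
$$
\delta_F(S)=|S|-\alpha e_F(S),\qquad \delta_F(T/S)=\delta_F(T)-\delta_F(S).
$$
Let $A\subseteq V(F)$; the set $A$ may be empty.
\begin{itemize}
\item The pair $(F,A)$ is {\it safe} if $\delta_F(S/A)>0$ whenever $A\subsetneq S\subseteq V(F)$.
\item The set $A$ is {\it $t$-closed} in $F$ if $\delta_F(A\cup T/A)\geq 0$ for all $T\subseteq V(F)$ with $|T|\leq t$. In particular, every set is $0$-closed.
\end{itemize}
An {\it embedding} is an isomorphism onto an induced subgraph. We call it $t$-closed if its image is $t$-closed.

\begin{lemma}
{\rm(a)} For every fixed $M$, a.a.s. $\delta_G(S)\geq0$ for all $S$ with $|S|\leq M$.

{\rm(b)} For every $k\geq1$ there is $M$ such that a.a.s. every set of at most $k$ vertices of $G$ lies in a $k$-closed set of at most $M$ vertices.
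\label{closure}
\end{lemma}

{\it Proof.} (a) The expected number of sets of $v$ vertices that span at least $e$ edges is $O(n^{v-\alpha e})$, and only finitely many pairs $(v,e)$ matter.

(b) Let $\gamma$ be the least positive number of the form $\alpha b-a$ with integers $1\leq a\leq k$ and $b\geq1$. Fix an integer $L>k/\gamma$ and put $M=k+kL$. As long as the current set is not $k$-closed, add at most $k$ vertices that lower $\delta_G$. Initially $\delta_G\leq k$, and each step lowers it by at least $\gamma$. After $L$ steps we would have a set of at most $M$ vertices with $\delta_G<0$. By~(a), the process stops earlier. $\Box$\\

Let $f:A\to[n]$ be an injection. A {\it copy of $F$ over $f$} is an injection $g:V(F)\to[n]$ that extends $f$ and sends every edge of $F$ not contained in $A$ to an edge of $G$. Let $N_f$ be the number of such copies, and put
$$
D(F,A)=\max_{A\subseteq S\subseteq V(F)}\delta_F(V(F)/S).
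$$

We use Janson's inequality~\cite{Janson} in the following form. Let $(E_i)$ be a finite indexed family of sets of vertex pairs, let $N$ count the indices $i$ with $E_i\subseteq E(G)$, and let $\mu=\E N$. Let $\Delta$ be the sum of $p^{|E_i\cup E_j|}$ over the ordered pairs $(i,j)$ with $i=j$ or $E_i\cap E_j\neq\varnothing$. Then $\Prob(N\leq\mu/2)\leq\exp(-\mu^2/(8\Delta))$.

\begin{lemma}
Fix a pair $(F,A)$ with $A\neq V(F)$. Put $D=D(F,A)$ and $d=\delta_F(V(F)/A)$.

{\rm(a)} For every fixed $q\in\mathbb{N}$, $\E N_f^q=O(n^{qD})$. For every $\eta>0$, a.a.s. $N_f\leq n^{D+\eta}$ for all $f$.

{\rm(b)} If $(F,A)$ is safe, then a.a.s. $N_f\geq n^d/3$ for all $f$.
\label{count}
\end{lemma}

{\it Proof.} Let $U\supseteq f(A)$ be a set of bounded size, and let $A\subseteq S\subseteq V(F)$. There are $O(n^{|V(F)\setminus S|})$ injections $g$ extending $f$ with $g^{-1}(U)=S$. Each of them sends the edges not contained in $S$ to pairs not contained in $U$. Therefore, conditionally on any value of $G|_U$,
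\begin{equation}
\text{the expected number of copies with $g^{-1}(U)=S$ is }O\bigl(n^{\delta_F(V(F)/S)}\bigr).
\label{step}
\end{equation}

(a) Choose $q$ copies one after another, and apply~(\ref{step}) with $U$ the union of $f(A)$ and the images already chosen. This gives $\E N_f^q=O(n^{qD})$. By Markov's inequality, $\Prob(N_f>n^{D+\eta})=O(n^{-q\eta})$. Take $q>|A|/\eta$ and sum over $f$.

(b) Here $\mu=(1+o(1))n^d$. Let $c>0$ be the minimum of $\delta_F(S/A)$ over $S\supsetneq A$. The images of two injections that contribute to $\Delta$ share a vertex outside $f(A)$. So~(\ref{step}), with $U$ the first image and $S\neq A$, gives $\Delta=O(\mu n^{d-c})$. Hence $\Prob(N_f\leq\mu/2)\leq\exp(-\Omega(n^c))$, and we sum over $f$ again. $\Box$

\begin{lemma}
Fix a safe pair $(F,A)$ and an integer $t\geq0$. A.a.s. every $t$-closed embedding of $F|_A$ in $G$ extends to a $t$-closed embedding of $F$ in $G$.
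\label{generic}
\end{lemma}

{\it Proof.} Put $B=V(F)$ and $d=\delta_F(B/A)$; we may assume $A\neq B$. Call a graph $C$ {\it rare} if its vertex set consists of $B$ and at most $t$ further vertices, and $D(C,A)<d$. Up to the names of these further vertices, there are finitely many rare graphs. By Lemma~\ref{count}, a.a.s. over every $f$ there are at least $n^d/3$ copies of $F$, but only $o(n^d)$ copies of rare graphs. So some copy $g$ of $F$ over $f$ is not the restriction of a copy of a rare graph. We show that if $f$ is a $t$-closed embedding, then so is $g$.

Rename the vertices of $F$ so that $g$ is the identity. If $B$ is $t$-closed in $G$, put $T=\varnothing$. Otherwise, let $T\subseteq[n]\setminus B$ be an inclusion-minimal set with $|T|\leq t$ and $\delta_G(B\cup T/B)<0$. The graph $G|_{B\cup T}$ is not rare, so there is a set $S$ with $A\subseteq S\subseteq B\cup T$ and $\delta_G(B\cup T/S)\geq d$. Let $m$ count the edges of $G|_{S\cup B}$ that are neither contained in $S$ nor edges of $F$. Then $\delta_G(S\cup B/S)=\delta_F(B/S\cap B)-\alpha m$, and hence
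$$
d\leq\delta_G(B\cup T/S)=d-\delta_F(S\cap B/A)-\alpha m+\delta_G(B\cup T/S\cup B).
$$
By safety, $\delta_F(S\cap B/A)>0$ unless $S\cap B=A$. By the minimality of $T$, the last term is negative unless $T\subseteq S$. So the inequality forces $S=A\cup T$ and $m=0$.

Thus every edge of $G|_{B\cup T}$ that meets $B\setminus A$ is an edge of $F$. It follows that $g$ is an embedding and that no edge joins $T$ to $B\setminus A$. The latter gives $\delta_G(B\cup T/B)=\delta_G(A\cup T/A)\geq0$, because $A$ is $t$-closed. Hence $T=\varnothing$, that is, $B$ is $t$-closed. $\Box$

\section{Logical preliminaries}
\label{logic}

An {\it $\exists^*\forall^*\exists^*$ sentence} has the form $\exists\x\,\forall\y\,\exists\z\;\theta(\x,\y,\z)$, where $\x,\y,\z$ are possibly empty tuples of variables and $\theta$ has no quantifiers.

\begin{lemma}
A sentence $\phi$ with $k$ quantifiers and $\ch(\phi)\leq2$ is equivalent, on nonempty graphs, to a Boolean combination of $\exists^*\forall^*\exists^*$ sentences that have $k$ quantifiers in total.
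\label{prenex}
\end{lemma}

{\it Proof.} The sentence $\phi$ is built by $\wedge$ and $\vee$ from sentences that begin with a quantifier. Consider one of them. Passing to its negation if necessary, assume that it begins with $\exists$, and give its bound variables distinct names. Let the {\it level} of a quantifier be the number of alternations on the chain leading to it. Quantifiers of levels $0,1,2$ are $\exists,\forall,\exists$ respectively, and levels do not decrease along a chain. Move the quantifiers to the front level by level, outer ones first. Each move uses the equivalence of $(Qv\,\chi)\circ\chi'$ and $Qv\,(\chi\circ\chi')$, where $Q\in\{\exists,\forall\}$, $\circ\in\{\wedge,\vee\}$ and $v$ does not occur in $\chi'$. $\Box$

\section{Spectra of sentences with few alternations}
\label{spectra}

We prove Theorem~\ref{three} in the following quantitative form.

\begin{theorem}
{\rm(a)} If a sentence $\phi$ has $k$ quantifiers and $\ch(\phi)\leq2$, then $|S(\phi)|\leq k^2(k+1)$.

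{\rm(b)} There is a prenex sentence $\psi$ with the prefix $\exists\exists\forall\forall\exists\forall$ such that $\frac12+\frac1{2j+1}\in S(\psi)$ for all integers $j\geq1$.
\label{main}
\end{theorem}

\subsection{At most two alternations}

Let $R_k$ be the set of fractions $a/b$ with integers $1\leq a\leq k$ and $b\geq1$.

\subsubsection{Monotonicity in the exponent}

\begin{lemma}
Let $\phi=\exists\x\,\forall\y\,\exists\z\;\theta(\x,\y,\z)$ be an $\exists^*\forall^*\exists^*$ sentence with $k$ quantifiers. Let $0<\beta<\alpha$ and $[\beta,\alpha]\cap R_k=\varnothing$. If $\Prob(G(n,n^{-\alpha})\models\phi)$ does not tend to $0$, then a.a.s. $G(n,n^{-\beta})\models\phi$.
\label{monotone}
\end{lemma}

{\it Proof.} For integers $1\leq a\leq k$ and $b\geq0$, the numbers $a-\alpha b$ and $a-\beta b$ are both positive or both negative. So the following holds in every graph $\Gamma$.
\begin{itemize}
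\item[$(*)$] If $A$ is $k$-closed for one of the exponents $\alpha,\beta$ and $|T|\leq k$, then the pair $(\Gamma|_{A\cup T},A)$ is safe for both exponents.
\end{itemize}

Take $M$ from Lemma~\ref{closure}(b) for $\alpha$ and $k$. By assumption, there is a graph $G\models\phi$ that satisfies, for the exponent $\alpha$, both conclusions of Lemma~\ref{closure} with this $M$, and the conclusion of Lemma~\ref{generic} for $t\in\{0,k\}$ and all safe pairs on at most $M+k$ vertices. Let $H$ be any graph that satisfies the same instances of Lemma~\ref{generic} for the exponent $\beta$, and in which $\varnothing$ is $k$-closed for $\beta$. By Lemmas~\ref{closure}(a) and~\ref{generic}, a.a.s. $G(n,n^{-\beta})$ is such a graph. So it suffices to show that $H\models\phi$. Below, closedness refers to $\alpha$ in $G$ and to $\beta$ in $H$.

{\bf First block.} Choose a tuple $\x$ in $G$ with $G\models\forall\y\,\exists\z\;\theta(\x,\y,\z)$, and a $k$-closed set $X$ containing it with $|X|\leq M$. Every nonempty $S\subseteq X$ has $|S|-\alpha e_G(S)\geq0$. As $\beta<\alpha$, it has $|S|-\beta e_G(S)>0$. Thus $(G|_X,\varnothing)$ is safe for $\beta$, and there is a $k$-closed embedding $f$ of $G|_X$ in $H$. Put $X'=f(X)$ and $\x'=f(\x)$.

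{\bf Second block.} Let $\y'$ be an arbitrary tuple in $H$ of the same length as $\y$, and let $Y'$ consist of $X'$ and the entries of $\y'$. By $(*)$, the pair $(H|_{Y'},X')$ is safe for $\alpha$. Hence the $k$-closed embedding $f^{-1}$ extends to a $k$-closed embedding $g$ of $H|_{Y'}$ in $G$. Put $Y=g(Y')$ and $\y=g(\y')$.

{\bf Third block.} Choose $\z$ with $G\models\theta(\x,\y,\z)$, and let $Z$ consist of $Y$ and the entries of $\z$. By $(*)$, the pair $(G|_Z,Y)$ is safe for $\beta$. Hence $g^{-1}$ extends to an embedding $h$ of $G|_Z$ in $H$ (here we use $t=0$).

We have $h(\x)=\x'$ and $h(\y)=\y'$. Embeddings preserve formulas without quantifiers, so $H\models\theta(\x',\y',h(\z))$. Since $\y'$ was arbitrary, $H\models\phi$. $\Box$

\subsubsection{Counting the points of the spectrum}

{\it Proof of Theorem~\ref{main}(a).} The spectrum of a Boolean combination of sentences lies in the union of their spectra, and the function $k^2(k+1)$ is superadditive. So, by Lemma~\ref{prenex}, we may assume that $\phi$ is an $\exists^*\forall^*\exists^*$ sentence.

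It is well known that $S(\phi)$ has no point $\alpha<1/k$~\cite{Sp_game}. Indeed, for such $\alpha$ every pair $(F,A)$ with $|V(F)|=|A|+1\leq k$ is safe. Take two graphs that satisfy the conclusion of Lemma~\ref{generic} with $t=0$ for all these pairs. Any partial isomorphism between them on fewer than $k$ vertices extends to any further vertex of either graph. By induction on the number of quantifiers, the two graphs agree on $\phi$.

The set $R_k\cap[1/k,\infty)$ contains $1/k$ and has $r\leq\sum_{a=1}^k ak=k^2(k+1)/2$ points. Its complement in $[1/k,\infty)$ consists of $r$ open intervals. If $\beta<\alpha$ lie in the same interval and $\alpha\in S(\phi)$, then $\beta\notin S(\phi)$ by Lemma~\ref{monotone}. So each interval contains at most one point of the spectrum, and $|S(\phi)|\leq 2r\leq k^2(k+1)$. $\Box$

\subsection{Three alternations}

From~\cite{Zh_inf} we borrow the idea of measuring a common neighbourhood by trying to reach all of it along paths of length two. In~\cite{Zh_inf} the paths start at a single vertex and form an extension with $\delta=0$, which needs a separate probabilistic estimate. We use two starting vertices and a neighbourhood of odd size, so that this borderline case does not arise.

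For distinct vertices $x_1,x_2$, let $W$ be the set of their common neighbours. The formula
$$
\out(v)=(v\neq x_1)\wedge(v\neq x_2)\wedge[(v\nsim x_1)\vee(v\nsim x_2)]
$$
says that $v\notin W\cup\{x_1,x_2\}$. A vertex $y$ {\it reaches} $z\in W$ if there is a vertex $u$ that satisfies
$$
\pi(y,u,z)=\out(y)\wedge\out(u)\wedge(y\sim u)\wedge(u\sim z).
$$
Put
\begin{multline*}
\psi=\exists x_1\exists x_2\forall y_1\forall y_2\exists z\forall u\;
[(x_1\neq x_2)\wedge(z\sim x_1)\wedge(z\sim x_2)\\
\wedge\neg\pi(y_1,u,z)\wedge\neg\pi(y_2,u,z)].
\end{multline*}
It says that, for some distinct $x_1,x_2$, no two vertices together reach all of $W$.\\

{\it Proof of Theorem~\ref{main}(b).} Let $j\geq1$, $\ell=2j+1$, $\alpha=\frac12+\frac1\ell$ and $G=G(n,n^{-\alpha})$. Then $\alpha<1$ and $1-2\alpha=-2/\ell$. We claim that a.a.s. $G\models\psi$ if and only if $G$ contains the complete bipartite graph $K_{2,\ell}$ as a subgraph. We may assume that $G$ satisfies the conclusions of Lemmas~\ref{closure}(a) and~\ref{generic} (with $t=0$) for all sets and safe pairs on at most $3j+5$ vertices.

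Suppose that distinct $x_1,x_2$ have a set $Z$ of $\ell$ common neighbours. Then $A=Z\cup\{x_1,x_2\}$ has $\delta_G(A)\leq 2+\ell(1-2\alpha)=0$. If two vertices together reach all of $Z$, then one of them, say $y$, reaches $j+1$ vertices of $Z$. Choose a middle vertex $u$ for each of these $j+1$ vertices, and let $U$ be the set of chosen vertices. The sets $A$, $U$, $\{y\}$ are disjoint and $|U|\leq j+1$, so
$$
\delta_G(A\cup U\cup\{y\})\leq 1+|U|-\alpha(|U|+j+1)\leq 1+(j+1)(1-2\alpha)=-1/\ell.
$$
This contradicts Lemma~\ref{closure}(a). Hence $G\models\psi$.

Now suppose that $G$ has no $K_{2,\ell}$. For any distinct $x_1,x_2$, the set $W$ is then a union of two sets of size at most $j$. Let $P$ be either of them, and put $A=W\cup\{x_1,x_2\}$. Form a graph $F$ from $G|_A$ by adding a new vertex $y$ and, for each $z\in P$, a new vertex $u_z$ adjacent to $y$ and $z$. Adding $i$ of the vertices $u_z$ to $A$ changes $\delta_F$ by $i(1-\alpha)$. Adding them together with $y$ changes it by $1-2i/\ell\geq1/\ell$. So $(F,A)$ is safe, and by Lemma~\ref{generic} some vertex of $G$ reaches all of $P$. Hence two vertices together reach all of $W$, and $G\models\neg\psi$. The claim is proved.

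Finally, let $N$ be the number of copies of $K=K_{2,\ell}$ over the empty map. As $\delta_K(V(K))=0$, we have $\E N\to1$. Every $S\subseteq V(K)$ has $\delta_K(S)\geq0$: either $S$ spans a forest, or it spans $K_{2,i}$ with $i\leq\ell$ and $\delta_K(S)=2-2i/\ell$. Thus $D(K,\varnothing)=0$, and $\E N^2=O(1)$ by Lemma~\ref{count}(a). Moreover, $N>0$ implies $N\geq2$, because $K$ has a nontrivial automorphism. Therefore
$$
\frac{(\E N)^2}{\E N^2}\leq\Prob(N>0)\leq\frac{\E N}{2}.
$$
So $\Prob(N>0)$ is bounded away from $0$ and $1$ for large $n$. By the claim, $\alpha\in S(\psi)$. $\Box$\\

Since $\ch(\psi)=3$, Theorem~\ref{three} follows. The sentence $\psi$ also shows that six quantifiers suffice for a prenex sentence with an infinite spectrum; the prenex example in~\cite{MZ} has eight.

\end{document}
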